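\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{center}
{\bf\Large Covering a hidden body with few translates}\\[8mm]
{\small\em What hides behind one copy may need several to hide inside.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{quotation}
{\small\noindent{\bf Abstract.}
Let $K$ and $L$ be convex bodies in $\RR^n$ such that every hyperplane shadow of $L$ contains a translate of the corresponding shadow of $K$. It is proved that, for every $\epsilon>0$, either one translate of $(1+\epsilon)L$ contains $K$, or $K$ is covered by at most $22n^2\log(2+1/\epsilon)$ translates of $L$ itself. If $L$ is defined by integer inequalities with coefficients bounded by $M$, then $O(n^3\log(nM))$ translates always suffice. These are piercing theorems for families of translates in which every $n$ members meet, one fewer than Helly's theorem requires.

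The number of translates is not bounded independently of the dimension. A centrally symmetric $L$ is constructed for which $\sqrt n/(9\log n)$ are needed.

Finally, the largest volume that can hide behind a simplex is computed. For every $n\ge3$ a truncated simplex gives a larger volume ratio, which disproves a conjecture of Chen, Khovanova, and Klain.}
\end{quotation}
\vspace{4mm}

Say that a compact convex set $K\subseteq\RR^n$ {\em hides behind} a convex body $L$ if, for each direction $u$, the orthogonal projection $L_u$ onto $u^\perp$ contains a translate of $K_u$. Klain \cite{Klain-Shadow} discovered that $K$ may then have greater volume than $L$. One copy of $L$ is therefore not always enough to contain $K$. How many copies are enough?

Earlier work measures the failure of containment in other ways. Klain \cite{Klain-Circ} characterized the bodies $L$ for which one copy always suffices. Chen, Khovanova, and Klain \cite{CKK} proved that $\frac{n}{n-1}L$ always contains a translate of $K$, and deduced the volume bound $V_n(K)\le 2.942\,V_n(L)$. An inclusion of this kind says little about the least number $N(K,L)$ of translates of $L$ that cover $K$. A cube enlarged by any factor, however close to $1$, needs at least $2^n$ translates of the original.

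The question also has a history in combinatorial geometry. The set $K$ hides behind $L$ exactly when every $n$ of the translates $x-L$, $x\in K$, have a common point, and $N(K,L)$ is the least number of points that pierce them all. If every $n+1$ of them met, Helly's theorem would give a single point. For general convex sets, $n$-wise intersection gives no bound at all, as hyperplanes in general position show. For translates in the plane, Gr\"unbaum conjectured and Karasev \cite{Kar2000} proved that three points suffice. In higher dimensions Karasev \cite{Kar2008} obtained bounds linear in $n$ for Euclidean balls and for homothetic simplices. For an arbitrary body, the earlier bounds known to the author are exponential in $n$ or larger. They rest on pairwise intersection \cite{DJ,Grunbaum} or on general covering estimates \cite{RZ}.

The following results are proved below.
\begin{enumerate}
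\item[{\bf 1.}] If $K$ hides behind $L$ and $\epsilon>0$, then either $(1+\epsilon)L$ contains a translate of $K$, or
$$N(K,L)\le 22\,n^2\log(2+1/\epsilon).$$
When $L$ is centrally symmetric, $n^2$ may be replaced by $n$.\\[-2mm]
\item[{\bf 2.}] If $L$ is defined by any number of integer inequalities with coefficients of absolute value at most $M$, then $N(K,L)=O(n^3\log(nM))$ for every $K$ that hides behind $L$.\\[-2mm]
\item[{\bf 3.}] For large $n$ there is a set $K$ hiding behind a centrally symmetric body $L$ with $N(K,L)\ge\sqrt n/(9\log n)$.\\[-2mm]
\item[{\bf 4.}] For every $n\ge3$, the supremum of $V_n(K)/V_n(L)$ over hiding pairs is strictly greater than its maximum over pairs in which $L$ is a simplex.
\end{enumerate}

For example, either $K$ fits inside $(1+2^{-n})L$, or it is covered by $O(n^3)$ translates of $L$. The direct approach, which slides $(1+\epsilon)L$ along one line of sight, uses about $2/\epsilon$ copies, and these are enlarged copies. The third result shows that Karasev's three-point theorem has no dimension-free analogue, although the volume ratio is bounded in all dimensions. The fourth refutes conjectures in \cite{Chen,CKK}.

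The first result stops short of a polynomial bound in $n$ alone for every pair. The case left open is that in which $K$ misses fitting inside $L$ by an extremely small margin.

Section~\ref{sec-edge} describes how the sets $x-L$ meet the edges of a certain simplex, and Section~\ref{sec-cover} derives the covering theorems from this description. Sections~\ref{sec-lower} and~\ref{sec-k} contain lower bounds. Section~\ref{sec-vol} treats volume, and the last section poses some questions.

\section{Preliminary background}

Throughout, $n\ge2$, logarithms are natural, and a {\em convex body} is a compact convex set with interior. The support function of $K$ is $h_K(w)=\max_{x\in K}x\cdot w$, and $K_\xi$ is the orthogonal projection of $K$ onto a subspace $\xi$. For a convex body $L$, let $R(K,L)$ be the least $s\geq 0$ such that $sL$ contains a translate of $K$.

The {\em asymmetry} $\sigma$ of $L$ is the least number such that
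\begin{equation}\label{asym}
z-L\subseteq\sigma(L-z)
\end{equation}
for some point $z$. Such a point $z$ lies in $L$ and is called a {\em Minkowski center}. It is classical that $1\le\sigma\le n$, with $\sigma=1$ when $L$ is centrally symmetric. See \cite{BF,red} for this and for the theorems of Helly and Carath\'eodory.

The equivalence of (i) and (iii) below is due to Klain \cite{Klain-Inscr}. The short proof is included for convenience.

\begin{proposition}\label{equiv}
Let $K,L\subseteq\RR^n$ be compact convex sets, and let $1\le k<n$. The following are equivalent:
\begin{enumerate}
\item[(i)] $L_\xi$ contains a translate of $K_\xi$ for every $k$-dimensional subspace $\xi$.
\item[(ii)] $\sum h_K(w_i)\le\sum h_L(w_i)$ whenever $w_0+\dots+w_k=0$.
\item[(iii)] Any $k+1$ points of $K$ lie in a translate of $L$.
\end{enumerate}
If $K=\conv X$, it is enough to check {\rm (iii)} for points of $X$.
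\end{proposition}

\begin{proof}
The vectors in (ii) lie in a $k$-dimensional subspace, so (i) implies (ii).

If (iii) fails for $x_0,\dots,x_k$, then the product of the sets $x_i-L$ misses the diagonal of $(\RR^n)^{k+1}$. Strict separation gives vectors $w_i$ with sum $0$ and $\sum x_i\cdot w_i>\sum h_L(w_i)$, contrary to (ii).

If (iii) holds for points of $X$, then Helly's theorem in $\xi$ gives a point $t$ common to all the sets $(x-L)_\xi$, $x\in X$. By convexity $K_\xi\subseteq L_\xi+t$.
\end{proof}

\section{Hidden bodies and the edges of a simplex}\label{sec-edge}

In this section $K$ hides behind the convex body $L$, and
$$s=R(K,L)=1+\delta>1.$$
Translate $K$ so that $K\subseteq sL$.

\begin{lemma}\label{simplex}
There is an $n$-simplex $T\supseteq L$ such that $K$ meets every facet of $sT$. If $L$ is defined by finitely many linear inequalities, then $T$ can be defined by $n+1$ of them.
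\end{lemma}

\begin{proof}
Let $U$ be the compact set of unit vectors $u$ with $h_K(u)=sh_L(u)$. If $0\notin\conv U$, a small translation moves $K$ into the interior of $sL$, contrary to the minimality of $s$. So some positive multiples $w_i$ of members of $U$ have sum $0$. Choose as few as possible. By Carath\'eodory's theorem their number is at most one more than the dimension of their span.

Since $L$ has interior, $\sum h_L(w_i)>0$, and hence $\sum h_K(w_i)>\sum h_L(w_i)$. By Proposition~\ref{equiv} there are more than $n$ vectors $w_i$. Thus there are exactly $n+1$, they span $\RR^n$, and
$$T=\{y: y\cdot w_i\le h_L(w_i),\ i=0,\dots,n\}$$
is the required simplex. If $L=\{y:a_m\cdot y\le b_m\}$, apply the same argument to those $a_m$ for which $h_K(a_m)=sb_m$.
\end{proof}

Scale the $w_i$ so that $\sum h_L(w_i)=1$. Denote by $e_0,\dots,e_n$ the standard basis of $\RR^{n+1}$, and by $H_a$ the hyperplane on which the coordinates sum to $a$. The linear isomorphism
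$$(y,a)\longmapsto\big(ah_L(w_i)-y\cdot w_i\big)_{i=0}^n$$
takes $\RR^n\times\{a\}$ to $H_a$. Use it to place $L$ and $T$ in $H_1$, the set $K$ in $H_s$, and translation vectors in $H_\delta$. Then
$$L\subseteq T=\conv\{e_0,\dots,e_n\},\qquad K\subseteq sL,$$
and for each $l$ some point $x^{(l)}\in K$ has $l$th coordinate $0$.

For $x\in K$ let $C_x=x-L\subseteq H_\delta$. This is the set of $t$ for which $x\in L+t$. Every $t\in C_{x^{(l)}}$ has $t_l\le0$. Proposition~\ref{equiv}, applied to $x$ and $n-1$ of the points $x^{(l)}$, gives the following:
\begin{equation}\label{star}
\text{for all $i\ne j$, some $t\in C_x$ has $t_l\le0$ for every $l\ne i,j$.}
\end{equation}
For this $t$ we have $t_i+t_j\ge\delta$, and $x-t$ has non-negative coordinates. Hence
\begin{equation}\label{pairs}
x_i+x_j\ge\delta\qquad(x\in K,\ i\ne j).
\end{equation}
Taking $x=x^{(0)}$ gives $1+\delta\ge n\delta$. This recovers the bound $\delta\le\frac1{n-1}$ of \cite{CKK}. In particular, $\delta\le1$.

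Condition~(\ref{star}) says only that $C_x$ meets certain large regions. The next lemma converts it into the statement that $C_x$ meets $n$ specific rays. The use of connectedness is in the spirit of the refinement of Carath\'eodory's theorem by Fenchel and by Hanner and R{\aa}dstr\"om \cite{HR}.

\begin{lemma}[Edge Lemma]\label{edge}
Let $x\in K$ and $c\in\delta T$, with $c\notin C_x$. There is a vertex $p=\delta e_i$ of $\delta T$ with the following properties.
\begin{enumerate}
\item[(a)] Every closed half-space of $H_\delta$ that contains $C_x$ and omits $c$ also omits $p$.
\item[(b)] Every closed half-space of $H_\delta$ that contains $C_x$ and omits $p$ has the form $\{t:\sum_{l\ne i}b_lt_l\ge1\}$ with all $b_l>0$.
\item[(c)] $C_x$ meets each of the $n$ rays that start at $p$ and contain an edge of $\delta T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta\ne0$, every closed half-space of $H_\delta$ has the form $\{g\cdot t\le0\}$ with $g\in\RR^{n+1}$. Let $\Gamma$ be the convex cone of all $g$ such that $g\cdot t\le0$ on $C_x$.

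Suppose that $g\in\Gamma$ has largest coordinate $m>0$. If $g_i=g_j=m$ with $i\ne j$, then the point $t$ in~(\ref{star}) satisfies
$$g\cdot t=m\delta+\sum_{l\ne i,j}(g_l-m)t_l>0,$$
which is impossible. So the largest coordinate of $g$ occurs in only one position. This position depends on $g$ in a locally constant way. It is therefore constant on any convex subset of $\Gamma$ whose members all have a positive coordinate.

The set $G=\{g\in\Gamma:g\cdot c>0\}$ is such a subset, and it is not empty. Let $i$ be the position of the largest coordinate of its members. Then $g_i>0$ on $G$, which proves (a).

The set $\{g\in\Gamma:g_i>0\}$ is another such subset, and it contains $G$. Its members therefore have $g_l<g_i$ for all $l\ne i$. Since
$$g\cdot t=g_i\delta-\sum_{l\ne i}(g_i-g_l)t_l$$
on $H_\delta$, this proves (b).

If the ray from $p$ through $\delta e_l$ missed the compact set $C_x$, then some closed half-space containing $C_x$ would miss the whole ray. In the notation of (b) this would force $b_l\le0$. This proves (c).
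\end{proof}

\section{Covering by few translates}\label{sec-cover}

We keep the notation of Section~\ref{sec-edge}. Let $\|\cdot\|$ be the norm whose unit ball is $L-L$, and let $\kappa\geq 1$ be the diameter of $T$ in this norm. Let $z$ be a Minkowski center of $L$. Points of $L$ have non-negative coordinates, so~(\ref{asym}) gives
\begin{equation}\label{dom}
y_l\le(1+\sigma)z_l\qquad(y\in L,\ 0\le l\le n).
\end{equation}
In particular every $z_l$ is positive. Set
$$c=\delta z,\qquad u_i=\frac{c-\delta e_i}{\|c-\delta e_i\|}\quad(0\le i\le n).$$

The translations used to cover $K$ will lie on the $n+1$ rays from $c$ in the directions $u_i$. Each $C_x$ that misses $c$ cuts one of these rays in a chord that is long compared with its distance from $c$.

\begin{lemma}[Chord Lemma]\label{chord}
Suppose that $x\in K$ and $c\notin C_x$, and let $i$ be given by the Edge Lemma. Then $\{r\in\RR:c+ru_i\in C_x\}$ is an interval $[r_-,r_+]$ with
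$$0<r_-\le\min\{1+\delta,\ \sigma\kappa\delta\}\qquad\text{and}\qquad r_+-r_-\ge\frac{r_-+\delta}{6\sigma+6}.$$
\end{lemma}

\begin{proof}
Write $C=C_x$ and $\ell=\|c-\delta e_i\|$. Let $y=x/s\in L$, and set
$$q=\delta y,\qquad E=2q-\delta L.$$
For $y'\in L$ we have $x-(2q-\delta y')=(1-\delta)y+\delta y'\in L$, because $\delta\le1$. Hence $E\subseteq C$. The set $E$ contains $q$ and $2q-c$. By~(\ref{dom}), every $e\in E$ satisfies
\begin{equation}\label{Ebound}
e\le2q\le\Lambda c\quad\text{in each coordinate},\qquad\text{where }\Lambda=2(1+\sigma).
\end{equation}

For the rest of the proof use $(t_l)_{l\ne i}$ as coordinates on $H_\delta$, so that $\delta e_i$ becomes the origin. Let $I=\{\tau\in\RR:\tau c\in C\}$. The parameters $r$ and $\tau$ are related by $r=(\tau-1)\ell$.

By (a) and (b) of the Edge Lemma, there is a vector $b'$ with positive entries such that $b'\cdot c<1$, while $b'\cdot t\ge1$ on $C$. Hence $I\subseteq(1,\infty)$, and $C$ omits the origin. By (c), the set $C$ meets every positive coordinate axis. It therefore contains a simplex
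$$F=\{t\ge0:\ b\cdot t=1\},$$
where $b$ has positive entries. In particular $\tau_0=1/(b\cdot c)$ belongs to $I$.

Next we thicken $F$ by means of $E$. Fix $e\in E$, and for $0\le\lambda\le1/\Lambda$ let
$$\tau(\lambda)=\tau_0\big(1+\lambda(b\cdot e-1)\big).$$
If $\tau(\lambda)\ge1$, then~(\ref{Ebound}) shows that
$$f=\frac{\tau(\lambda)c-\lambda e}{1-\lambda}$$
has non-negative coordinates. Also $b\cdot f=1$, so $f\in F$, and $\tau(\lambda)c=(1-\lambda)f+\lambda e\in C$. Since $\tau(0)>1$ and $1\notin I$, the continuous function $\tau(\lambda)$ never falls to $1$. Thus $\tau(1/\Lambda)\in I$ for every $e\in E$. It follows that
$$r_+-r_-\ge\frac{\ell\tau_0\,\omega}{\Lambda},$$
where $\omega$ is the diameter of the set of real numbers $\{1\}\cup\{b\cdot e:e\in E\}$.

There are two lower bounds for $\omega$. First,
$$2\omega\ge(1-b\cdot q)+\big(b\cdot(2q-c)-b\cdot q\big)=1-\frac1{\tau_0},$$
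so that $\ell\tau_0\omega\ge(\tau_0-1)\ell/2\ge r_-/2$. Second, $\delta u_i\in\delta(L-L)=E-E$, and $b\cdot u_i=1/(\ell\tau_0)$. Hence $\ell\tau_0\omega\ge\delta$. Together these give
$$r_+-r_-\ge\frac{\max\{r_-/2,\ \delta\}}{\Lambda}\ge\frac{r_-+\delta}{3\Lambda}.$$

It remains to bound $r_-$ from above. The set $C$ has diameter $1$ and contains $q$, and $\|q-c\|\le\delta$. So $r_-\le1+\delta$. If the segment from the origin to $(1+\sigma)c$ missed $C$, then (b) would give a vector $b''$ with positive entries and
$$(1+\sigma)\,b''\cdot c<1\le b''\cdot q,$$
contrary to~(\ref{dom}). So $r_-\le\sigma\ell\le\sigma\kappa\delta$.
\end{proof}

\begin{theorem}[Covering Theorem]\label{main}
Suppose that $K$ hides behind a convex body $L\subseteq\RR^n$ of asymmetry $\sigma$, and that $R(K,L)=1+\delta>1$. With $\kappa$ as above,
$$N(K,L)\le22\,n\sigma\log\Theta,\qquad\text{where }\ \Theta=2+\min\{1/\delta,\ \sigma\kappa\}.$$
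\end{theorem}

\begin{proof}
Let $\rho=1+\frac1{6\sigma+6}$ and $r_m=\delta(\rho^m-1)$. Suppose that $x\in K$ and $c\notin C_x$. With $i$ and $r_\pm$ as in the Chord Lemma, let $m\ge1$ be least with $r_m\ge r_-$. Then
$$r_m+\delta=\rho(r_{m-1}+\delta)<\rho(r_-+\delta)\le r_++\delta,$$
so $c+r_mu_i\in C_x$. Moreover $\rho^{m-1}<1+r_-/\delta\le\Theta$. Since $\log\rho\ge\frac1{6\sigma+7}\ge\frac1{13\sigma}$ and $\Theta\ge3$, we have $m\le14\sigma\log\Theta$.

Thus $K$ is covered by $L+c$ together with the translates
$$L+c+r_mu_i,\qquad 0\le i\le n,\quad 1\le m\le14\sigma\log\Theta.$$
There are at most $1+14(n+1)\sigma\log\Theta\le22n\sigma\log\Theta$ of these in all.
\end{proof}

Since $\sigma\le n$, the next corollary contains the first result of the introduction.

\begin{corollary}
Suppose that $K$ hides behind a convex body $L$ of asymmetry $\sigma$, and let $\epsilon>0$. Then either $(1+\epsilon)L$ contains a translate of $K$, or $N(K,L)\le22n\sigma\log(2+1/\epsilon)$.
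\end{corollary}

\begin{proof}
If the first alternative fails, then $\delta>\epsilon$.
\end{proof}

The bound in terms of $\kappa$ gives results with no dependence on $K$.

\begin{corollary}\label{integer}
Let $L=\{y:Ay\le b\}$ be a convex body in $\RR^n$, where $A$ and $b$ have integer entries of absolute value at most $M$. If $K$ hides behind $L$, then $N(K,L)\le Cn^3\log(nM)$, where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
We may assume that $R(K,L)>1$. Work in the original coordinates, and take the facets of $T$ from the given inequalities. A determinant of order at most $n+1$ with entries bounded by $M$ has absolute value at most $\Delta=((n+1)M)^{n+1}$. By Cramer's rule $T\subseteq[-\Delta,\Delta]^n$.

The maximum of $\theta$ on the polytope $\{(y,\theta):Ay+\theta\mathbf 1\le b,\ \theta\ge0\}$ is positive and is attained at a vertex, so it is at least $1/\Delta$. Hence $L$ contains a coordinate cube of side $2/(nM\Delta)$. It follows that $\kappa\le nM\Delta^2$, and $\log\Theta=O(n\log(nM))$.
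\end{proof}

The same argument applies to homothets of different sizes, which is the setting of Gallai's piercing problem and of \cite{Kar2008}.

\begin{theorem}
Let $n\ge3$ and $0<\epsilon\le1$. Let $\mathcal F$ be a finite family of positive homothets of a convex body of asymmetry $\sigma$ in $\RR^n$, every $n$ of which meet. If each member is dilated by $1+\epsilon$ about the image of a fixed Minkowski center, then the resulting family can be pierced by at most $22n\sigma\log(2+1/\epsilon)$ points.
\end{theorem}

\begin{proof}
Write the members as $x-\lambda L$, with centers $x-\lambda z$. Let $\delta\ge0$ be least such that the sets $x-(\lambda+\delta)L$ have a common point, and take that point as the origin. We may assume $\delta>0$.

As in Lemma~\ref{simplex}, there is a minimal family of non-zero vectors $w_i$ with sum $0$, together with members satisfying $x^{(i)}\cdot w_i=(\lambda_i+\delta)h_L(w_i)$. The $i$th of these members lies in $\{t:t\cdot w_i\ge\delta h_L(w_i)\}$. These half-spaces have no common point, so there are $n+1$ of them, and the $w_i$ define a simplex $T$. Use the coordinates of Section~\ref{sec-edge}, placing $x$ in $H_{\lambda+\delta}$. Then~(\ref{star}),~(\ref{pairs}), and the Edge Lemma hold for each member $x-\lambda L$.

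Summing~(\ref{pairs}) over all pairs gives $\lambda+\delta\ge(n+1)\delta/2$, so $\delta\le\lambda$. In the Chord Lemma take $y=x/(\lambda+\delta)$. The inclusion $E\subseteq x-\lambda L$ holds because $\delta\le\lambda$. The rest of the proof is unchanged, except that $1+\delta$ becomes $\lambda+\delta$.

The points of Theorem~\ref{main}, with $\Theta=2+1/\epsilon$, therefore pierce every member with $\lambda\le\delta/\epsilon$. If $\lambda>\delta/\epsilon$, then $c=x-\lambda z-(\lambda+\delta)(y-z)$ lies in the dilated member.
\end{proof}

\section{A hidden body that needs many translates}\label{sec-lower}

\begin{theorem}\label{lower}
For all sufficiently large $n$ there are a polytope $K\subseteq\RR^n$ and a centrally symmetric convex body $L\subseteq\RR^n$ such that $K$ hides behind $L$ and
$$N(K,L)\ge\frac{\sqrt n}{9\log n}.$$
\end{theorem}

The body $L$ will be made by attaching small convex sets to the vertices of $K$. Holmsen and Matou\v sek \cite{HM} use a related device to turn a family of unrelated convex sets into a family of translates.

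For $\gamma\in(0,\infty)^{n+1}$ let
$$A(\gamma)=\Big\{a\in H_1:\ a\ge0,\ \ \gamma_la_l\le\sum_{k\ne l}\gamma_ka_k\ \text{ for all }l\Big\}.$$
This $n$-dimensional polytope is the compactified amoeba of a hyperplane \cite{FPT}.

\begin{lemma}\label{amoeba}
Any $n$ of the sets $A(\gamma)$ have a common point.
\end{lemma}

\begin{proof}
Choose $\zeta\ne0$ in $\RR^{n+1}$ orthogonal to the $n$ vectors $\gamma$. By the triangle inequality, the point with coordinates $|\zeta_l|/\sum_k|\zeta_k|$ lies in each set.
\end{proof}

Consider the $n^4$ indices $\alpha=(i,d)$ with $1\le i\le n$ and $1\le d\le n^3$. Set
$$h=2\lceil\log n\rceil,\qquad m=\lceil4h\sqrt n\,\rceil+1.$$

\begin{lemma}\label{blocks}
For large $n$ there are sets $S_\alpha\subseteq\{1,\dots,n\}\setminus\{i\}$, one for each $\alpha=(i,d)$, such that
\begin{enumerate}
\item[(a)] $|S_\alpha\cap S_\beta|\le h/2$ whenever $\alpha\ne\beta$;
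\item[(b)] for each $J\subseteq\{1,\dots,n\}$ of size $m$, fewer than $n^3$ indices $\alpha$ have $|S_\alpha\cap J|<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Include each admissible element in each $S_\alpha$ independently with probability $n^{-1/2}$. Two given sets share at least $k$ elements with probability at most $\binom nkn^{-k}\le1/k!$. So (a) fails with probability at most $n^8/(h/2)!$, which tends to $0$.

For fixed $J$ and $\alpha$, the binomial variable $|S_\alpha\cap J|$ has mean at least $4h$. By Chernoff's bound it is less than $h$ with probability at most $e^{-9h/8}\le n^{-2}$. So (b) fails with probability at most
$$2^n\binom{n^4}{n^3}n^{-2n^3}\le2^n(e/n)^{n^3},$$
which also tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $B=1000n^4$ and $\eta=1/100$. For $\alpha=(i,d)$ let $A_\alpha=A(\gamma)$, where
$$\gamma_{i+k}=B^{-dk}\qquad(0\le k\le n),$$
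with subscripts taken modulo $n+1$. Let $x_\alpha\in H_0$ have coordinate $1$ at each position in $S_\alpha$, coordinate $-\frac12$ at position $i$, and coordinate $0$ at the other positions in $\{1,\dots,n\}$. Its $0$th coordinate is then determined, and has absolute value at most $n$. In the $n$-dimensional space $H_0$ define
$$K=\conv\{x_\alpha\},\qquad L=\conv\bigcup_\alpha\pm\big(x_\alpha-\eta(A_\alpha-e_0)\big).$$
If $a\in A_\alpha$, then $x_\alpha\in L+\eta(a-e_0)$. So $K$ hides behind $L$, by Lemma~\ref{amoeba} and Proposition~\ref{equiv}.

Fix any translate of $L$ and write it as $L+\eta(t-e_0)$, with $t\in H_1$. We show that it contains $x_\alpha$ for at most $(m+2)n^3$ indices $\alpha$. This gives $N(K,L)\ge n/(m+2)$, which proves the theorem.

Let $J$ consist of $m$ positions in $\{1,\dots,n\}$ at which $t$ is smallest, and let $q=\max_{l\in J}t_l$. Call $\alpha=(i,d)$ {\em regular} if $i\notin J$ and $|S_\alpha\cap J|\ge h$. At most $(m+1)n^3$ indices are not regular. Suppose that $\alpha$ is regular and that $x_\alpha$ lies in the translate. Note that $t_i\ge q$.

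By the definition of $L$,
$$x_\alpha-\eta(t-e_0)=(1-\mu)\big(x_\alpha-\eta(a-e_0)\big)+\mu(y+\eta v).$$
Here $0\le\mu\le1$, $a\in A_\alpha$, $\|v\|_\infty\le1$, and $y$ is a convex combination of the points $x_\beta$ with $\beta\ne\alpha$ and of all the points $-x_\beta$. With $\lambda=\mu/\eta$ this becomes
\begin{equation}\label{move}
a=t+\lambda(y-x_\alpha)+v',\qquad\|v'\|_\infty\le\lambda/50.
\end{equation}

We first show that $a$ is close to $t$. Choose $P\subseteq S_\alpha\cap J$ of size $h$, and let $\varphi(w)=-\frac1h\sum_{l\in P}w_l$. If $w=x_\beta-x_\alpha$ with $\beta\ne\alpha$, then $\varphi(w)\ge\frac12$ by Lemma~\ref{blocks}(a), and $w_i\ge0$. If $w=-x_\beta-x_\alpha$, then $\varphi(w)\ge1-\frac1{2h}\ge\frac34$ and $w_i\ge-\frac12$. In both cases
$$\varphi(w)\ge\tfrac12\qquad\text{and}\qquad w_i\ge-\tfrac23\varphi(w),$$
so these inequalities also hold for $w=y-x_\alpha$.

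Put $\theta=\lambda\varphi(y-x_\alpha)\ge\lambda/2$. Averaging~(\ref{move}) over $P$ gives $0\le q-\theta+\theta/25$. Hence $q\ge0$ and $\theta\le\frac{25}{24}q$. It now follows from~(\ref{move}) that
\begin{equation}\label{close}
a_i\ge t_i-\Big(\frac23+\frac1{25}\Big)\theta\ge\frac{t_i}4,\qquad
|a_k-t_k|\le(2n+1)\lambda\le6nq\quad\text{for all }k.
\end{equation}

Let $l$ and $l'$ be the positions of the two largest numbers among the $\gamma_ka_k$. Since $a\in A_\alpha$, both numbers are positive and they differ by a factor of at most $n$. In particular both are at least $\gamma_ia_i/n=a_i/n$. We claim that
$$t_k/4\le a_k\le7nt_k\qquad\text{for }k\in\{l,l'\}.$$
For $k=i$ this follows from~(\ref{close}). For $k\ne i$ we have $\gamma_k\le1/B$, so
$$a_k\ge Ba_i/n\ge Bq/(4n)\ge12nq.$$
Then~(\ref{close}) gives $|a_k-t_k|\le a_k/2$, and the claim follows.

Thus $t_l$ and $t_{l'}$ are positive, and
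\begin{equation}\label{tie}
\frac1{28n^2}\le\frac{\gamma_lt_l}{\gamma_{l'}t_{l'}}\le28n^2.
\end{equation}
But $\gamma_l/\gamma_{l'}=B^{dj}$, where $j$ is a non-zero integer depending only on $i,l,l'$. Since $B>(28n^2)^2$, at most one $d$ satisfies~(\ref{tie}) for each $i$ and each pair $\{l,l'\}$. The translate therefore contains $x_\alpha$ for at most $n\binom{n+1}2\le n^3$ regular indices.
\end{proof}

\section{Shadows of lower dimension}\label{sec-k}

A simpler version of the same construction shows that the covering number can grow exponentially with the codimension of the shadows.

\begin{proposition}\label{codim}
For $1\le k\le n-3$ there are compact convex sets $K,L\subseteq\RR^n$ such that $L_\xi$ contains a translate of $K_\xi$ for every $k$-dimensional subspace $\xi$, while $N(K,L)\ge2^{n-k-2}/(k+1)$.
\end{proposition}

\begin{proof}
Let $r=n-k-1$. Gerencs\'er and Harangi \cite{GH} proved that $\RR^r$ contains $2^{r-1}+1$ points $p_j$, any three of which form an acute triangle. Choose the same number of hyperplanes in $\RR^{k+1}$ so that any $k+1$ of them meet and no $k+2$ do. Let $A_j$ be their intersections with a ball so large that any $k+1$ of the $A_j$ still meet. Set
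$$K=\conv\{(0,p_j)\},\qquad L=\conv\bigcup_j\big((-A_j)\times\{p_j\}\big).$$
The shadow condition follows from Proposition~\ref{equiv}.

Suppose that $L+(t,v)$ contains $(0,p_i)$ and $(0,p_j)$, with $i\ne j$. By acuteness, the linear function $y\mapsto y\cdot(p_i-p_j)$ on $\conv\{p_l\}$ is largest only at $p_i$ and smallest only at $p_j$. Since $p_i-v$ and $p_j-v$ both lie in this polytope, $v=0$. Each $p_l$ is a vertex, so $(0,p_l)\in L+(t,0)$ only if $t\in A_l$. No translate of $L$ therefore contains more than $k+1$ vertices of $K$.
\end{proof}

\section{The simplex does not maximize the volume ratio}\label{sec-vol}

Klain \cite[Question I]{Klain-Shadow} asked for the supremum $c_n$ of $V_n(K)/V_n(L)$ over pairs in which $K$ hides behind $L$. Chen \cite{Chen} and Chen, Khovanova, and Klain \cite{CKK} conjectured that it is attained when $L$ is a simplex and $K$ is a Minkowski combination of $L$ and $-L$. This would give $c_3\approx1.1634$.

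Let $T=\conv\{e_0,\dots,e_n\}$, and for $0\le\delta\le\frac1{n-1}$ let
$$P_\delta=\{x\in H_{1+\delta}:\ x\ge0,\ \ x_i+x_j\ge\delta\ \text{ for all }i\ne j\}.$$
By Lemma~\ref{simplex} and~(\ref{pairs}), every set that hides behind $T$ has a translate inside some $P_\delta$. Conversely, $P_\delta$ hides behind $T$, and for $n\geq 3$ it does so without using the corners of $T$.

\begin{lemma}\label{trunc}
Let $\theta>\frac1{n+1}$. Then $\{x\in P_\delta:\max_lx_l\le\theta\}$ hides behind $\{y\in T:\max_ly_l\le\theta\}$.
\end{lemma}

\begin{proof}
Take $n$ points of the first set, and let $m$ be their coordinatewise minimum. Two of the $n+1$ coordinates of $m$ come from the same point, so $\sum m_l\ge\delta$. Choose $t\in H_\delta$ with $0\le t\le m$. Subtracting $t$ moves all $n$ points into the second set. Now apply Proposition~\ref{equiv}.
\end{proof}

\begin{theorem}
The maximum of $V_n(K)/V_n(T)$, over all $K$ that hide behind an $n$-simplex $T$, is
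$$s_n=\frac{n+1}{n-1}\left(2\Big(1+\frac1n\Big)^{\frac1{n-1}}-1\right)^{1-n}.$$
For every $n\ge3$ we have $c_n>s_n$.
\end{theorem}

\begin{proof}
Normalize volume so that $V_n(T)=1$, and put $\tau=(n-1)\delta\in[0,1]$. The points of $P_\delta$ with all coordinates at least $\delta/2$ form a simplex of volume $(1-\tau/2)^n$. Any other point has exactly one coordinate $a<\delta/2$, and its remaining coordinates are subject only to being at least $\delta-a$. Therefore
\begin{align*}
V_n(P_\delta)&=\Big(1-\frac\tau2\Big)^n+(n+1)\int_0^{\delta/2}n\big(1-(n-1)(\delta-a)\big)^{n-1}\,da\\
&=\frac{2n}{n-1}\Big(1-\frac\tau2\Big)^n-\frac{n+1}{n-1}(1-\tau)^n.
\end{align*}
The derivative in $\tau$ changes sign once, from positive to negative, at the point where
$$\frac{1-\tau/2}{1-\tau}=\Big(1+\frac1n\Big)^{\frac1{n-1}}.$$
Substitution gives the value $s_n$.

Let $\delta>0$ be this maximizer. Any $n$ coordinates of a point of $P_\delta$ sum to at least $n\delta/2$, so each coordinate is at most $\theta=1-(n-2)\delta/2$. By Lemma~\ref{trunc}, $P_\delta$ hides behind $\{y\in T:\max_ly_l\le\theta\}$. If $n\ge3$, then $\theta<1$, and this body has volume less than $1$.
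\end{proof}

In particular $s_3=6/(4-\sqrt3)^2\approx1.1665$, which already exceeds the conjectured value of $c_3$. Truncating both bodies does better. Take $n=3$ and $\theta=1-\delta$ in Lemma~\ref{trunc}. This removes four tetrahedra of volume $\delta^3/2$ from $P_\delta$ and four of volume $\delta^3$ from $T$. With $\delta=\frac18$ we obtain
$$c_3\ \ge\ \frac{1+3\delta-15\delta^2+11\delta^3}{1-4\delta^3}=\frac{595}{508}>1.171.$$

\section{Some open questions}

\begin{enumerate}
\item[I.] Is $N(K,L)$ bounded by a polynomial in $n$ alone whenever $K$ hides behind $L$? By Theorem~\ref{main}, a counterexample would need both $\log(1/\delta)$ and $\log\kappa$ to exceed every polynomial in $n$.\\[-2mm]
\item[II.] What is the correct power of $n$ in Theorem~\ref{main}? Can the exponent $\frac12$ in Theorem~\ref{lower} be raised to $1$?\\[-2mm]
\item[III.] For shadows of fixed codimension $j$, is there a bound that is polynomial in $n$ and $\log(1/\delta)$? Is the exponential dependence on $j$ in Proposition~\ref{codim} the worst possible?\\[-2mm]
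\item[IV.] What is $c_3$, and which pair of bodies attains it? How quickly does $c_n-s_n$ decrease with $n$?
\end{enumerate}

\end{document}
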